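\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Dex}{\mathbf{D}_{\mathsf{ex}}}
\newcommand{\XX}{\mathbb{X}}

\title{Generic Families \\ in Cartesian Closed Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A generic family in a category is a morphism of which every morphism is a pullback. It is the categorical form of a type of all types. Pitts and Taylor proved in 1989 that a locally cartesian closed category with a generic family is degenerate, leaving open the case of cartesian closed categories with finite limits. We settle this case by constructing a non-degenerate, well-pointed example. Its objects are partial equivalence relations on untyped realizers that contain names, where each name carries a set of rules defining such a relation. A density lemma shows that the relations having names are closed under exponentiation. More generally, we prove that every small cartesian closed category with finite limits embeds fully, preserving this structure, into a small cartesian closed pretopos with a natural numbers object and a generic family. Such a pretopos cannot be Heyting unless it is degenerate.
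\end{abstract}

{\small \tableofcontents}

\section{Introduction}\label{sec:introduction}

A type of all types is usually expected to bring a paradox with it. In a category with finite limits, where families of types are morphisms and substitution is pullback, the notion has a simple formulation. A morphism $t:G\to U$ is a \textit{generic family} if every morphism $f:X\to Y$ fits into a pullback square:
\[
\begin{tikzcd}
X \arrow[r] \arrow[d, "f"'] \arrow[dr, phantom, "\lrcorner", very near start] & G \arrow[d, "t"] \\
Y \arrow[r, "\chi"'] & U
\end{tikzcd}
\]
The map $\chi$ need not be unique. Every object, including $U$ itself, is then the fibre of $t$ over some point of $U$.

Whether a paradox follows depends on the other structure that is present. Call a category \textit{degenerate} if it is equivalent to the terminal category.
\begin{itemize}
    \item With dependent products, a type of all types makes every type inhabited \citep{girard72,coquand86}. Terms need not become equal, since there are non-trivial domain-theoretic models \citep{cardelli86}.
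    \item Those models have fixed points, and therefore lack equalizers: a cartesian closed category with both is degenerate \citep{huwig90}.
    \item With dependent products and equalizers, Russell's paradox goes through. \citet{pitts89} proved that a locally cartesian closed category with a generic family is degenerate.
\end{itemize}

The work of Pitts and Taylor leaves open what happens if one has equalizers, but only ordinary function spaces.
\begin{quote}
    Must a \textit{cartesian closed} category with \textit{finite limits} and a generic family be degenerate?
\end{quote}
There is reason to expect so. In such a category every object is a subobject of $G$, so $X^G$ embeds in $G$ for every $X$, contrary to Cantor's theorem for sets. Moreover, every subobject of $G$ is named by a point of $U^G$, and hence by a point of $G$.

We show that the answer is no (Theorem \ref{thm:example}). In fact, a generic family places no constraint on the cartesian closed structure and finite limits around it. Any small category with that structure, for instance any small topos, has a structure-preserving full embedding into a cartesian closed pretopos with a generic family (Theorem \ref{thm:embedding}).

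The example is a category of partial equivalence relations (PERs). We put a large supply of names into an untyped algebra of realizers, let each name stand for a PER, and form the sum of everything that has a name. The difficulty lies in naming exponentials. The relation $A\Rightarrow B$ quantifies over all of $A$, and $A$ may involve every name, including the one intended for $A\Rightarrow B$. We remove this circularity by proving that the quantifier can be restricted to a subset of $A$ of bounded size, which is then small enough to be recorded by a name. The restriction is possible because equations between realizers survive the identification of names. The subset is chosen separately for each $A$, which is why we obtain exponentials without obtaining dependent products.

\subsection{Outline}\label{sec:outline}

Section \ref{sec:relatedwork} reviews earlier work. Section \ref{sec:realizers} constructs the realizers and ends with the density lemma, on which the rest of the paper depends. Section \ref{sec:closed} introduces the category of closed PERs, shows that it is cartesian closed (\ref{sec:ccc}), and exhibits a generic family (\ref{sec:generic}). Section \ref{sec:embeddings} proves the embedding theorem by passing to presheaves (\ref{sec:presheaves}) and then to an exact completion (\ref{sec:exact}). It also identifies structure that cannot be added (\ref{sec:sharp}). Section \ref{sec:outlook} lists some remaining questions. We work in ZFC throughout.

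\subsection{Related work}\label{sec:relatedwork}

The closest result is the degeneracy theorem of \citet{pitts89}, and we know of no previous answer to the question above. Realizability supplies several weaker forms of genericity. The modest families in a category of assemblies are classified by one family \citep{hyland88}, but its base is not modest. Partitioned assemblies have a \textit{generic proof} \citep{menni03}, which classifies every morphism, but only up to mutual factorization. \citet{bauer15} constructs a realizability topos in which $\mathbb{N}^{\mathbb{N}}$ embeds in $\mathbb{N}$. All of these ambient categories are non-degenerate, and those that are locally cartesian closed therefore have no generic family.

Our construction draws on several familiar ideas. The interpretation of types as PERs on a model of the untyped $\lambda$-calculus is classical \citep{scott76}. Equipping such a model with a truth predicate for its own elements is the idea of a Frege structure \citep{aczel80}. Avoiding Russell's paradox by admitting only closed sets is known from positive set theory \citep{forti89}. Supports and non-injective renamings are used as by \citet{gabbay08}, though our supports are infinite, and the density lemma uses a L\"owenheim--Skolem argument. The facts about exact completions in Section \ref{sec:exact} come from \citet{carboni82}, \citet{carboni95} and \citet{carboni00}.

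\section{From combinatory algebras to realizers with names}\label{sec:realizers}

Fix an infinite cardinal $\kappa$. For Theorem \ref{thm:example}, the choice $\kappa=\aleph_0$ suffices.

\subsection{Combinatory algebras}\label{sec:algebras}

A combinatory algebra is a set with a total binary operation, written as juxtaposition and associated to the left, and with elements $\mathsf{k},\mathsf{s}$ satisfying $\mathsf{k}ab=a$ and $\mathsf{s}abc=ac(bc)$. For every expression $e$ built by application from elements and a variable $x$, there is an element $\lambda x.\,e$ with $(\lambda x.\,e)a=e[a/x]$. In particular, there are elements $\mathsf{p},\mathsf{fst},\mathsf{snd}$ such that $\langle a,b\rangle\coloneqq\mathsf{p}ab$ satisfies $\fst\langle a,b\rangle=a$ and $\snd\langle a,b\rangle=b$.

We start from the graph algebra of \citet{engeler81}. Take a set of $\kappa$ atoms, none of which is a pair. Let $\mathcal{T}$ be the least set that contains the atoms and contains $(\beta,\tau)$ whenever $\beta\subseteq\mathcal{T}$ is finite and $\tau\in\mathcal{T}$. The power set $\cA$ of $\mathcal{T}$ is a combinatory algebra under
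\[
    ab\coloneqq\{\tau \mid (\beta,\tau)\in a \text{ for some finite } \beta\subseteq b\}.
\]
Let $I\subseteq\cA$ be the set of singletons of atoms, so that $|I|=\kappa$. For a function $h:I\to\cA$, put
\[
    \mathsf{rep}(h)\coloneqq\{(i,\tau)\mid i\in I,\ \tau\in h(i)\}.
\]
Then $\mathsf{rep}(h)\,i=h(i)$ for all $i\in I$. We also fix two distinct elements $\top,\bot\in\cA$.

\subsection{Names}\label{sec:names}

Put $\mu\coloneqq|\cA|^{2^\kappa}$, and note that $\mu^\kappa=\mu\geq 2^\kappa$. Let $N$ be a set of cardinality $2^\mu$, whose elements we call \textit{names}. A set $F\subseteq N$ \textit{supports} a function $x:\{\top,\bot\}^N\to\cA$ if $x(\omega)$ depends only on the restriction of $\omega$ to $F$.

\begin{defn}\label{def:realizers}
    The set $\Lambda$ of realizers consists of the functions $\{\top,\bot\}^N\to\cA$ that have a support of size at most $\kappa$. Application is pointwise.
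\end{defn}

We identify $\cA$ with the set of constant functions. Then $\Lambda$ is a combinatory algebra, with the same combinators and pairing as $\cA$. We identify a name $z$ with the projection $\omega\mapsto\omega(z)$. Distinct names are distinct realizers, and no name is constant.

A set of at most $\kappa$ names supports at most $\mu$ realizers. Hence $|\Lambda|=2^\mu$.

\begin{lem}\label{lem:tuples}
    For every family $(x_i)_{i\in I}$ in $\Lambda$ there is $w\in\Lambda$ with $wi=x_i$ for all $i\in I$.
\end{lem}
\begin{proof}
    Put $w(\omega)\coloneqq\mathsf{rep}(i\mapsto x_i(\omega))$. This function is supported by a union of $\kappa$ sets of size at most $\kappa$.
\end{proof}

Any function $\sigma:N\to N$, injective or not, acts on $\Lambda$ by
\[
    (\sigma\cdot x)(\omega)\coloneqq x(\omega\circ\sigma).
\]
This action preserves application, fixes the constants, and sends the name $z$ to the name $\sigma(z)$. It satisfies $\sigma\cdot(\sigma'\cdot x)=(\sigma\sigma')\cdot x$. If $F$ supports $x$, then $\sigma\cdot x$ is supported by $\sigma(F)$ and depends only on the restriction of $\sigma$ to $F$. We may therefore write $\pi\cdot x$ for any $\pi:F\to N$. On tuples and sets of realizers the action is taken componentwise.

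\subsection{Rules}\label{sec:rules}

A \textit{rule} is a triple $(p,l,r)\in\Lambda^3$. There are $(2^\mu)^\mu=2^\mu$ sets of at most $\mu$ rules, so we may fix a surjection
\[
    z\longmapsto\Theta_z
\]
from $N$ onto the collection of these sets. Any surjection will do. In particular, the rules in $\Theta_z$ may involve $z$.

We divide pairs $(u,v)\in\Lambda^2$ into three disjoint classes.
\begin{itemize}
    \item The pair is \textit{final} if $\fst u=\fst v=\top$ and $\snd u=\snd v$, or if $\fst u=\fst v=\bot$ and $\snd u=\snd v\in I$.
    \item It is \textit{tagged by $z$} if $\fst u=\fst v=z$ is a name.
    \item Otherwise it is a \textit{clash}.
\end{itemize}
Suppose that $(u,v)$ is tagged by $z$, and write $x=\snd u$ and $y=\snd v$. Each rule $(p,l,r)\in\Theta_z$ gives this pair three \textit{successors}:
\[
    (px,py),\qquad(lx,rx),\qquad(ly,ry).
\]
Final pairs and clashes have no successors.

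\begin{defn}\label{def:approx}
    We write $u\approx v$ if no clash can be reached from $(u,v)$ by zero or more successor steps. For a set $\Theta$ of rules, $R_\Theta(x,y)$ holds if
    \[
        px\approx py,\qquad lx\approx rx,\qquad ly\approx ry
    \]
    for all $(p,l,r)\in\Theta$. We abbreviate $R_{\Theta_z}$ to $R_z$.
\end{defn}

It follows directly from the definition that, for each name $z$,
\begin{equation}\label{eqn:unfold}
    \langle z,x\rangle\approx\langle z,y\rangle\iff R_z(x,y).
\end{equation}
Recall that a PER is a symmetric and transitive relation.

\begin{lem}\label{lem:per}
    The relation $\approx$ is a PER, and so is every $R_\Theta$.
\end{lem}
\begin{proof}
    A set of pairs that contains no clash and is closed under successors is contained in $\approx$.

    For symmetry, consider the union of $\approx$ and its converse. It contains no clash. If $u\approx v$ is tagged, then the successors of $(v,u)$ have the forms $(py,px)$, $(ly,ry)$ and $(lx,rx)$. The first lies in the converse of $\approx$, and the others lie in $\approx$.

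    For transitivity, consider the union of $\approx$ and the composite ${\approx}\circ{\approx}$. Suppose $u\approx v\approx w$. Then $\fst u=\fst v=\fst w$. If this element is $\top$ or $\bot$, then $(u,w)$ is final. Otherwise all three pairs are tagged by one name. For each of its rules, the first successor of $(u,w)$ lies in ${\approx}\circ{\approx}$, and the other two lie in $\approx$.

    The claim about $R_\Theta$ is now immediate.
\end{proof}

\subsection{Density}\label{sec:density}

The next lemma concerns an arbitrary set $S$ of pairs. Its force is that $S_0$ is chosen before $f$ and $g$, which may involve any names at all.

\begin{lem}[Density]\label{lem:density}
    Every $S\subseteq\Lambda^2$ has a subset $S_0$ of size at most $\mu$ with the following property. For all $f,g\in\Lambda$, if $fa\approx gb$ for all $(a,b)\in S_0$, then $fa\approx gb$ for all $(a,b)\in S$.
\end{lem}
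\begin{proof}
    \textit{Choice of $S_0$.} A \textit{configuration} is a tuple $(F,a,b,H)$ in which:
    \begin{itemize}
        \item $F\subseteq N$ has size at most $\kappa$;
        \item $(a,b)\in S$, and $F$ supports $a$ and $b$;
        \item $H$ is a finite set of pairs $(z,\theta)$, where $z\in F$, $\theta\in\Theta_z$, and $F$ supports the entries of $\theta$.
    \end{itemize}
    Fix $F_0\subseteq N$ of size at most $\kappa$, and consider configurations whose first component contains $F_0$. Two of them, $(F,a,b,H)$ and $(F',a',b',H')$, are \textit{isomorphic over $F_0$} if some bijection $\pi:F\to F'$ fixes $F_0$ pointwise and carries $a,b,H$ to $a',b',H'$.

    There are at most $\mu$ isomorphism classes over $F_0$. To see this, fix a set $L$ of $\kappa$ names outside $F_0$, and transport each configuration along an injection $F\to F_0\cup L$ that fixes $F_0$ pointwise. The result need not be a configuration. However, there are at most $2^\kappa\cdot\mu=\mu$ possible results, and configurations with the same result are isomorphic over $F_0$.

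    Define an increasing chain $(M_\xi)_{\xi<\kappa^+}$ of sets of names, starting from the empty set and taking unions at limits. To obtain $M_{\xi+1}$, choose a representative of every isomorphism class over every $F_0\subseteq M_\xi$ of size at most $\kappa$, and add the first components of these representatives to $M_\xi$. Since $\mu^\kappa=\mu\geq\kappa^+$, each $M_\xi$ has size at most $\mu$, as does their union $M$.

    Let $S_0$ consist of the pairs in $S$ that are supported by a subset of $M$ of size at most $\kappa$. Then $|S_0|\leq\mu^\kappa\cdot\mu=\mu$.

    \textit{Moving a counterexample into $S_0$.} Suppose that $(a,b)\in S$ and $fa\not\approx gb$. Choose a path of successor steps
    \[
        (fa,gb)=(u_0,v_0),\ (u_1,v_1),\ \dots,\ (u_n,v_n)
    \]
    that ends in a clash. Let $H$ be the set of pairs $(z,\theta)$ such that some step applies the rule $\theta$ to a pair tagged by $z$. Choose $F$ of size at most $\kappa$ that contains these names and supports $f,g,a,b$ and these rules.

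    Put $F_0\coloneqq F\cap M$. As $\kappa^+$ is regular, $F_0$ is contained in some $M_\xi$. So there are a configuration $(F',a',b',H')$ with $F'\subseteq M$ and an isomorphism $\pi$ over $F_0$ from $(F,a,b,H)$ to it. In particular, $(a',b')\in S_0$ and $F\cap F'=F_0$.

    Define $\sigma:N\to N$ to be $\pi^{-1}$ on $F'$ and the identity elsewhere. Then $\sigma$ fixes $F$ pointwise, and $\sigma\pi$ is the identity on $F$. The preimages of $z\in F$ under $\sigma$ are $z$ and $\pi(z)$. Moreover,
    \[
        \sigma\cdot(fa',gb')=(fa,gb).
    \]
    It therefore suffices to prove the following claim, whose case $j=0$ gives $fa'\not\approx gb'$.
    \begin{quote}
        If $\sigma\cdot(u,v)=(u_j,v_j)$, then $u\not\approx v$.
    \end{quote}

    We argue by downward induction on $j$. If $(u,v)$ is a clash, we are done. It cannot be final, because $\sigma$ preserves final pairs and no pair on the path is final. So suppose that $(u,v)$ is tagged by $z'$. Then $(u_j,v_j)$ is tagged by $z\coloneqq\sigma(z')$. Hence $j<n$, and the next step of the path uses a rule $\theta$ with $(z,\theta)\in H$.

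    If $z'=z$, put $\theta'\coloneqq\theta$. Otherwise $z'=\pi(z)$, and we put $\theta'\coloneqq\pi\cdot\theta$, so that $(z',\theta')\in H'$. In both cases $\theta'\in\Theta_{z'}$ and $\sigma\cdot\theta'=\theta$. Since $\sigma$ preserves application, it sends the three $\theta'$-successors of $(u,v)$ to the three $\theta$-successors of $(u_j,v_j)$. One of the latter is $(u_{j+1},v_{j+1})$. By the induction hypothesis, a clash is reachable from the corresponding successor of $(u,v)$, and hence from $(u,v)$.
\end{proof}

\section{Categories of closed partial equivalence relations}\label{sec:closed}

For PERs $A$ and $B$ on $\Lambda$, the PER $A\Rightarrow B$ relates $f$ and $g$ if $B(fa,gb)$ whenever $A(a,b)$. The \textit{domain} of $A$ is the set of $a$ with $A(a,a)$.

\begin{defn}\label{def:closed}
    A PER on $\Lambda$ is closed if it equals $R_\Theta$ for a set $\Theta$ of at most $\mu$ rules, or equivalently, if it equals $R_z$ for some name $z$. The category $\bC$ has the closed PERs as objects. A morphism $A\to B$ is an equivalence class of $A\Rightarrow B$, whose members are said to realize it. Identities are realized by $\lambda x.\,x$ and composites by $\lambda x.\,g(fx)$.
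\end{defn}

Thus $\bC$ is a small category, and a full subcategory of the usual category of PERs on $\Lambda$. For a PER $R$ and $e,e'\in\Lambda$, define
\begin{align*}
    e^*R &\coloneqq\{(x,y)\mid R(ex,ey)\},\\
    [e=_Re'] &\coloneqq\{(x,y)\mid R(ex,e'x)\text{ and }R(ey,e'y)\}.
\end{align*}

\begin{lem}\label{lem:closure}
    The following PERs are closed:
    \begin{enumerate}[label=(\roman*)]
        \item any intersection of at most $\mu$ closed PERs, including the total relation $\Lambda^2$;
        \item $e^*R$ and $[e=_Re']$, whenever $R$ is closed;
        \item the relation $\approx$, equality $\Eq$ on $\Lambda$, equality $\Eq_I$ on $I$, and the empty relation.
    \end{enumerate}
\end{lem}
\begin{proof}
    For (i), take the union of the sets of rules.

    Let $c\coloneqq\mathsf{k}\langle\top,\top\rangle$, so that $cx\approx cy$ for all $x,y$. The single rule $(p,c,c)$ defines $p^*{\approx}$, and the single rule $(c,l,r)$ defines $[l=_\approx r]$. For (ii), write $R=R_z$ and apply (\ref{eqn:unfold}) with $p=l=\lambda x.\,\langle z,ex\rangle$ and $r=\lambda x.\,\langle z,e'x\rangle$.

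    The first three relations in (iii) are $p^*{\approx}$, where $p$ is $\lambda x.\,x$, $\lambda x.\,\langle\top,x\rangle$ and $\lambda x.\,\langle\bot,x\rangle$ respectively. The empty relation is $[\mathsf{k}\top=_{\Eq}\mathsf{k}\bot]$.
\end{proof}

\subsection{As cartesian closed categories}\label{sec:ccc}

For $a\in\Lambda$, write $\mathsf{ev}_a\coloneqq\lambda f.\,fa$.

\begin{prop}\label{prop:limits}
    The category $\bC$ has equalizers, and products and coproducts of families of at most $\kappa$ objects. These coproducts are disjoint and stable under pullback. Moreover, $\bC$ is non-degenerate, and it is well-pointed in the sense that $\bC(1,-)$ is faithful.
\end{prop}
\begin{proof}
    All the PERs below are closed by Lemma \ref{lem:closure}. The total relation is terminal and the empty relation is initial. Points $1\to A$ correspond to equivalence classes of $A$, and a morphism is determined by its action on these classes. So $\bC$ is well-pointed, and the initial object has no point.

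    The equalizer of two maps $A\to B$ realized by $e$ and $e'$ is $A\cap[e=_Be']$, with inclusion realized by $\lambda x.\,x$.

    By padding with terminal or initial objects, it suffices to treat products and coproducts of families $(A_i)_{i\in I}$. The product is $\bigcap_{i\in I}\mathsf{ev}_i^*A_i$, with projections realized by $\mathsf{ev}_i$. Given a cone, use Lemma \ref{lem:tuples} to find $w$ such that $wi$ realizes its $i$th leg. Then $\lambda x.\,\lambda y.\,wyx$ realizes the unique mediating map.

    For the coproduct, write $A_i=R_{z_i}$ and choose $c$ with $ci=z_i$ for all $i$. Put
    \[
        \textstyle\sum_iA_i\coloneqq\mathsf{fst}^*\Eq_I\ \cap\ \bigl(\lambda u.\,\langle c(\fst u),\snd u\rangle\bigr)^*{\approx}.
    \]
    By (\ref{eqn:unfold}), this relates $u$ and $v$ exactly when $\fst u=\fst v=i$ for some $i\in I$ and $A_i(\snd u,\snd v)$. The injections are realized by $\lambda x.\,\langle i,x\rangle$. They are monic and pairwise disjoint. If $wi$ realizes the $i$th leg of a cocone, then $\lambda u.\,w(\fst u)(\snd u)$ realizes the unique mediating map.

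    Finally, let $d$ realize a map $B\to\sum_iA_i$. The pullback of the $i$th injection is the restriction $B_i$ of $B$ to those $x$ with $\fst(dx)=i$. The canonical map $\sum_iB_i\to B$ has an inverse realized by $\lambda x.\,\langle\fst(dx),x\rangle$. This proves stability.
\end{proof}

\begin{prop}\label{prop:ccc}
    If $A$ and $B$ are closed, then so is $A\Rightarrow B$. Consequently, $\bC$ is cartesian closed.
\end{prop}
\begin{proof}
    Apply Lemma \ref{lem:density} to $S=A$, obtaining $S_0\subseteq A$. We claim that
    \begin{equation}\label{eqn:exponential}
        (A\Rightarrow B)=\bigcap_{(a,b)\in S_0}\bigl(\mathsf{ev}_a^*B\ \cap\ [\mathsf{ev}_a=_B\mathsf{ev}_b]\bigr).
    \end{equation}
    The right-hand side is closed by Lemma \ref{lem:closure}. It relates $f$ and $g$ exactly when
    \[
        B(fa,ga),\qquad B(fa,fb),\qquad B(ga,gb)
    \]
    for all $(a,b)\in S_0$.

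    Suppose that $A\Rightarrow B$ relates $f$ and $g$. Being a PER, it also relates each of them to itself. Since $A(a,b)$ implies $A(a,a)$, all three conditions follow.

    Conversely, the first and third conditions give $B(fa,gb)$ for all $(a,b)\in S_0$. Write $B=R_z$, and put $f'\coloneqq\lambda x.\,\langle z,fx\rangle$ and $g'\coloneqq\lambda x.\,\langle z,gx\rangle$. By (\ref{eqn:unfold}), $B(fa,gb)$ is equivalent to $f'a\approx g'b$. By density, this holds for all $(a,b)\in A$. So (\ref{eqn:exponential}) is proved.

    Binary products in $\bC$ may equally be presented as $\mathsf{fst}^*A\cap\mathsf{snd}^*B$. The PER $A\Rightarrow B$ is then an exponential in the usual way. Evaluation is realized by $\lambda u.\,(\fst u)(\snd u)$, and the transpose of a map realized by $e$ is realized by $\lambda x.\,\lambda y.\,e\langle x,y\rangle$.
\end{proof}

\subsection{As categories with a generic family}\label{sec:generic}

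For use in Section \ref{sec:embeddings}, we classify diagrams of any bounded shape.

\begin{defn}\label{def:universal}
    Let $\bD$ be a category with finite limits and let $\bJ$ be a small category. A universal $\bJ$-diagram in $\bD$ consists of an object $Z$ and a functor $\XX:\bJ\to\bD/Z$ such that every functor $\bJ\to\bD$ is isomorphic to the fibre $w^*\XX$ over some point $w:1\to Z$.
\end{defn}

Write $\mathbf{2}$ for the category $0\to1$.

\begin{lem}\label{lem:generic}
    If $\XX$ is a universal $\mathbf{2}$-diagram, then $\XX(0)\to\XX(1)$ is a generic family.
\end{lem}
\begin{proof}
    Every morphism is isomorphic to one of the form $w^*\XX(0)\to w^*\XX(1)$. By the pasting law for pullbacks, this is the pullback of $\XX(0)\to\XX(1)$ along $w^*\XX(1)\to\XX(1)$.
\end{proof}

A diagram in $\bC$ can be coded by listing names for its objects and realizers for its arrows. Most such lists do not describe a diagram, and we have no reason to think that the valid lists form a closed set. We therefore accept every code, and keep only those elements on which it behaves correctly.

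\begin{prop}\label{prop:universal}
    If $\bJ$ has at most $\kappa$ arrows, then $\bC$ has a universal $\bJ$-diagram.
\end{prop}
\begin{proof}
    Regard the objects and arrows of $\bJ$ as distinct elements of $I$, and let $Z\coloneqq\Eq$. The points of $Z$ are just the realizers.

    A \textit{path} $s$ from $j$ to $k$ is a string $(\alpha_1,\dots,\alpha_n)$ of composable arrows, listed in the order in which they are traversed. We allow $n=0$ when $j=k$. For $u\in\Lambda$, write $w=\fst u$ and $x=\snd u$, and put
    \[
        s[u]\coloneqq\bigl\langle wk,\ (w\alpha_n)(\cdots((w\alpha_1)x)\cdots)\bigr\rangle.
    \]
    For fixed $s$, the function $u\mapsto s[u]$ is given by application of an element of $\Lambda$. Let $\XX(j)$ relate $u$ and $v$ when:
    \begin{enumerate}[label=(\alph*)]
        \item $\fst u=\fst v$;
        \item $s[u]\approx s[v]$ for every path $s$ starting at $j$;
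        \item $s[u]\approx s'[u]$ and $s[v]\approx s'[v]$ whenever $s$ and $s'$ start at $j$ and have the same composite.
    \end{enumerate}
    There are at most $\kappa$ paths, so $\XX(j)$ is a closed PER by Lemma \ref{lem:closure}. By (a), $\mathsf{fst}$ realizes a map $\XX(j)\to Z$.

    For $\alpha:j\to k$, put
    \[
        d_\alpha\coloneqq\lambda u.\,\langle\fst u,\ (\fst u)\,\alpha\,(\snd u)\rangle.
    \]
    Then $s[d_\alpha u]=(\alpha,s)[u]$, where $(\alpha,s)$ denotes $\alpha$ followed by $s$. So $d_\alpha$ preserves (a)--(c), and realizes a map $\XX(\alpha):\XX(j)\to\XX(k)$ over $Z$.

    To check functoriality, let $u$ be in the domain of $\XX(j)$ and let $\beta:k\to m$. Both $d_\beta(d_\alpha u)$ and $d_{\beta\circ\alpha}u$ lie in the domain of $\XX(m)$, and they have the same first component. They satisfy (b), since $(\alpha,\beta,s)[u]\approx(\beta\circ\alpha,s)[u]$ by (c). So they are related. In the same way, $d_{\mathsf{id}}u$ is related to $u$.

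    Now let $X:\bJ\to\bC$ be a functor. Choose names $z_j$ with $X(j)=R_{z_j}$, and realizers $e_\alpha$ of the maps $X(\alpha)$. By Lemma \ref{lem:tuples}, there is $w$ with $wj=z_j$ and $w\alpha=e_\alpha$ for all $j$ and $\alpha$. The fibre $w^*\XX(j)$ is the restriction of $\XX(j)$ to realizers with first component $w$.

    For such $u$ and $v$, condition (b) at the empty path says that $X(j)$ relates $\snd u$ and $\snd v$, by (\ref{eqn:unfold}). Conversely, this statement implies all of (b), because each $e_\alpha$ realizes $X(\alpha)$. It also implies (c), because $X$ is a functor. Hence $\mathsf{snd}$ realizes an isomorphism $w^*\XX(j)\to X(j)$, with inverse realized by $\lambda x.\,\langle w,x\rangle$. This isomorphism is natural in $j$, since $\snd(d_\alpha u)=e_\alpha(\snd u)$.
\end{proof}

\begin{thm}\label{thm:example}
    The category $\bC$ is a non-degenerate, well-pointed cartesian closed category with finite limits and a generic family.
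\end{thm}
\begin{proof}
    Combine Propositions \ref{prop:limits}, \ref{prop:ccc} and \ref{prop:universal} with Lemma \ref{lem:generic}.
\end{proof}

\begin{rem}
    If $t:G\to U$ is generic in $\bC$, then $(1+1)^G$ is a subobject of $G$. It is not a retract of $G$, by the fixed-point theorem of \citet{lawvere69}. By the theorem of \citet{pitts89}, $\bC$ is not locally cartesian closed.
\end{rem}

\section{Embeddings into pretoposes with a generic family}\label{sec:embeddings}

Let $\bB$ be a small cartesian closed category with finite limits. Choose the infinite cardinal $\kappa$ so that $\bB$ has at most $\kappa$ arrows, and construct $\bC$ as above. In this section, an \textit{embedding} is a full and faithful functor that preserves finite limits and exponentials.

\subsection{Presheaves}\label{sec:presheaves}

Let $\bD\coloneqq[\bB^{\op},\bC]$. This is a small category. It has finite limits, and disjoint, stable countable coproducts, all computed pointwise.

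\begin{prop}\label{prop:presheaves}
    The category $\bD$ is cartesian closed and has a universal $\bJ$-diagram for every finite $\bJ$. There is an embedding $\mathsf{y}:\bB\to\bD$.
\end{prop}
\begin{proof}
    Exponentials are given by the usual formula for presheaves. That is, $P^X(k)$ is the equalizer of
    \[
        \prod_{\alpha:l\to k}P(l)^{X(l)}\ \rightrightarrows\ \prod_{\alpha:l\to k,\ \beta:m\to l}P(m)^{X(l)},
    \]
    where the two maps send a family $(\phi_\alpha)$ to $P(\beta)\circ\phi_\alpha$ and to $\phi_{\alpha\beta}\circ X(\beta)$. The products have at most $\kappa$ factors, so they exist in $\bC$.

    A $\bJ$-diagram in $\bD$ is a $(\bJ\times\bB^{\op})$-diagram in $\bC$. Proposition \ref{prop:universal} therefore gives a universal one, over the constant presheaf on $Z$.

    For a set $S$ of size at most $\kappa$, let $\Delta S\in\bC$ be the coproduct of $S$ copies of $1$. We have $\bC(1,\Delta S)\cong S$, so $\Delta$ is full and faithful. It preserves finite limits because coproducts are disjoint and stable. Hence
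    \[
        \mathsf{y}A\coloneqq\Delta\,\bB(-,A)
    \]
    defines a full and faithful functor that preserves finite limits.

    It remains to treat exponentials. The object $W(k)\times\mathsf{y}A(k)$ is a coproduct of copies of $W(k)$. So a map $W\times\mathsf{y}A\to P$ is a family of maps $\phi_{k,a}:W(k)\to P(k)$, indexed by $a:k\to A$, such that $P(\gamma)\phi_{k,a}=\phi_{l,a\gamma}W(\gamma)$ for all $\gamma:l\to k$. Such families correspond bijectively to maps $\psi:W\to P(-\times A)$, by
    \[
        \psi_k=\phi_{k\times A,\pi_2}\circ W(\pi_1),\qquad\phi_{k,a}=P(\langle\mathsf{id},a\rangle)\circ\psi_k.
    \]
    Thus $P^{\mathsf{y}A}\cong P(-\times A)$. For $P=\mathsf{y}B$, the right-hand side is $\mathsf{y}(B^A)$, and the second formula shows that the evaluation map is $\mathsf{y}(\mathsf{ev})$.
\end{proof}

\subsection{Exact completion}\label{sec:exact}

We recall the exact completion $\Dex$. Its objects $(X,R)$ are \textit{pseudo-equivalence relations}: graphs $r_0,r_1:R\rightrightarrows X$ in $\bD$ that admit reflexivity, symmetry and transitivity maps. The pair $r_0,r_1$ need not be jointly monic. A morphism $(X,R)\to(Y,S)$ is represented by a map $f:X\to Y$ that extends to a morphism of graphs. Two such maps $f,f'$ represent the same morphism if $\langle f,f'\rangle$ factors through $S\to Y\times Y$.

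We use the following facts. For any $\bD$ with finite limits, $\Dex$ is exact, its finite products are computed componentwise, and the functor $\iota X\coloneqq(X,X)$ is full, faithful and preserves finite limits \citep{carboni82}. If $\bD$ also has disjoint, stable finite coproducts, then so does $\Dex$, which is thus a pretopos \citep{carboni95}.

The first assertion of the next lemma is a case of a theorem of \citet{carboni00}. We include the construction.

\begin{lem}\label{lem:exccc}
    The category $\Dex$ is cartesian closed and has a natural numbers object. The functor $\iota$ is an embedding.
\end{lem}
\begin{proof}
    Given $(X,R)$ and $(Y,S)$, use exponentials and finite limits in $\bD$ to form
    \begin{align*}
        F&\coloneqq\{(f,\phi)\in Y^X\times S^R\mid s_0\phi=fr_0,\ s_1\phi=fr_1\},\\
        H&\coloneqq\{((f,\phi),(g,\psi),h)\in F\times F\times S^X\mid s_0h=f,\ s_1h=g\}.
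    \end{align*}
    The structure maps of $S$, applied pointwise, make $(F,H)$ a pseudo-equivalence relation.

    Let $m:W\times X\to Y$ represent a morphism $(W,T)\times(X,R)\to(Y,S)$, with edge map $T\times R\to S$. Restricting the edge map along the reflexivity of $T$ gives a map $W\to F$ whose first component is the transpose of $m$. Restricting it along the reflexivity of $R$ gives the required edge map $T\to H$.

    Conversely, a graph morphism $(W,T)\to(F,H)$ gives a map $m:W\times X\to Y$, together with maps $W\times R\to S$ and $T\times X\to S$. The transitivity of $S$ combines the last two into an edge map $T\times R\to S$ for $m$. By the definition of $H$, two maps $W\to F$ represent the same morphism exactly when the associated maps $W\times X\to Y$ do. This natural bijection shows that $(F,H)$ is the exponential.

    For $\iota X$ and $\iota Y$, the construction gives $\iota(Y^X)$ with its evaluation map. So $\iota$ is an embedding.

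    Finally, $\iota$ preserves countable coproducts. Indeed, representatives of morphisms out of $\iota(\sum_nX_n)$, and factorizations witnessing their equality, can be chosen on each summand separately. So $\Dex$ has a coproduct of countably many copies of $1$, and this is a natural numbers object.
\end{proof}

\begin{lem}\label{lem:exgeneric}
    The category $\Dex$ has a generic family.
\end{lem}
\begin{proof}
    For a graph $X=(E\rightrightarrows V)$ in $\bD$, let $E^{\pm}$ be the sum of $E$ and its reverse, and let
    \[
        E^{\dagger}\coloneqq V+E^{\pm}+(E^{\pm}\times_VE^{\pm})+\cdots
    \]
    be the object of finite zigzags. Since countable coproducts are stable, zigzags can be concatenated, and $QX\coloneqq(V,E^{\dagger})$ is a pseudo-equivalence relation. This defines a functor $Q$ from graphs in $\bD$ to $\Dex$.

    If $X$ is already a pseudo-equivalence relation, then $E$ and $E^{\dagger}$ factor through each other over $V\times V$. So the identity of $V$ represents an isomorphism $QX\cong(V,E)$. It follows that every morphism of $\Dex$ is isomorphic to $Qf$ for some graph morphism $f$.

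    Next, let $X$ be a graph in $\bD/Z$ and let $w:1\to Z$. Then $QX$ lies over $\iota Z$, and we claim that its fibre over $\iota w$ is $Q(w^*X)$. A morphism into $\iota Z$ has only one representative. So a morphism $(W,T)\to QX$ lies over $\iota w$ exactly when its representatives factor through $w^*V$. The edge maps of such representatives, and the factorizations identifying two of them, then land in $w^*(E^{\dagger})$. By stability of coproducts, $w^*(E^{\dagger})\cong(w^*E)^{\dagger}$. This proves the claim.

    Graph morphisms are diagrams of a finite shape. By Proposition \ref{prop:presheaves}, there is a universal one, say $\XX_0\to\XX_1$ over $Z$. By the two preceding paragraphs, $Q\XX_0\to Q\XX_1$ is a universal $\mathbf{2}$-diagram over $\iota Z$. Now apply Lemma \ref{lem:generic}.
\end{proof}

\begin{thm}\label{thm:embedding}
    Every small cartesian closed category with finite limits admits a full and faithful functor, preserving finite limits and exponentials, into a small cartesian closed pretopos with a natural numbers object and a generic family.
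\end{thm}
\begin{proof}
    Take the composite $\iota\circ\mathsf{y}:\bB\to\Dex$, and apply Proposition \ref{prop:presheaves} and Lemmas \ref{lem:exccc} and \ref{lem:exgeneric}.
\end{proof}

\subsection{Structure that cannot be added}\label{sec:sharp}

The internal logic of a cartesian closed pretopos has equality, conjunction, disjunction, existential quantification, and universal quantification over any fixed object. Adding negation restores Russell's paradox, by the usual argument \citep[compare][]{pitts89}.

\begin{prop}\label{prop:heyting}
    A cartesian closed Heyting category with a generic family is degenerate.
\end{prop}
\begin{proof}
    Let $t:G\to U$ be generic, and let $P\rightarrowtail U$ be its image. Since images are stable, every subobject of $G$ has the form $\chi^*P$ for some $\chi:G\to U$. Choose a monomorphism $m:U^G\to G$. Let $D_0\rightarrowtail U^G$ be the pullback of $P$ along $\mathsf{ev}\circ\langle\mathsf{id},m\rangle$, and let $D\rightarrowtail G$ be its composite with $m$. Then $m^*D=D_0$.

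    Choose $\chi$ with $\chi^*P=\neg D$. Let $c:1\to U^G$ be its transpose, and put $r\coloneqq mc$. Then
    \[
        r^*D=c^*D_0=(\chi r)^*P=r^*(\neg D)=\neg(r^*D).
    \]
    A subobject of $1$ can equal its own negation only if $0\cong1$. The initial object is strict, so the category is degenerate.
\end{proof}

\begin{rem}
    The bound $\kappa$ in Proposition \ref{prop:limits} is arbitrary, but some bound is necessary. A locally small category with a generic family is essentially small, since each object is a fibre over a point of $U$. If it is also complete, it is a preorder by Freyd's theorem \citep[Section V.2]{maclane71}. Then $U$ has just one point, and all objects are isomorphic.
\end{rem}

\section{Outlook}\label{sec:outlook}

A generic family is compatible with finite limits and exponentials, even in the presence of disjoint sums, effective quotients and natural numbers. Local cartesian closure is therefore essential to the theorem of Pitts and Taylor. Proposition \ref{prop:heyting} shows that, in a pretopos, negation of predicates already suffices for the collapse.

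The properties in Theorem \ref{thm:example} are first-order, so there are countable examples. Our construction nevertheless uses uncountably many names and the axiom of choice. Two questions remain.
\begin{itemize}
    \item Is there an explicit example over an effectively presented combinatory algebra, with a constructive proof of non-degeneracy?
    \item If the category in Theorem \ref{thm:embedding} is already a pretopos, can the embedding be chosen to preserve sums and quotients? Ours does not in general, since it passes through the Yoneda embedding.
\end{itemize}

\end{document}
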